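\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\renewcommand\labelenumi{(\roman{enumi})}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Finitely Dependent Coloring with Polynomial Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an isometry-invariant random proper $4$-coloring of $\Z^d$ whose
restrictions to sets at distance more than $d^{5+o(1)}$ are independent. Earlier
constructions needed a distance at least exponential in $d$, and the known bound in
the isometry-invariant case was at least doubly exponential. This answers a question
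of Holroyd. We also prove that every stationary coloring with a bounded number of
colors has range at least linear in $d$, so the optimal range is $d^{\Theta(1)}$.
The construction yields polynomial bounds for edge coloring and for distributed
coloring of tori as well.
\end{abstract}

\maketitle

\section{Introduction}

A random process $X=(X_x)_{x\in\Z^d}$ is a \textbf{$q$-coloring} if it takes values
in a set of size $q$ and almost surely gives different values to nearest neighbors.
It is \textbf{$k$-dependent} if its restrictions to any two sets at graph distance
greater than $k$ are independent, and \textbf{finitely dependent} if this holds for
some $k$. We call the least such $k$ its \textbf{range}. It is \textbf{stationary} if
its law is invariant under translations.

Holroyd and Liggett \cite{HL} discovered that these three requirements are
compatible. Their colorings of $\Z$ were followed by further families \cite{HHL}, by
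colorings of all bounded-degree graphs \cite{T}, by processes on other subshifts
\cite{CT}, and recently by constant-round quantum coloring algorithms \cite{FLS}. On
$\Z^d$ with $d\ge2$ the number of colors needed is known exactly, and it does not
depend on $d$. A stationary finitely dependent $4$-coloring exists \cite{HL}, while
Holroyd, Schramm and Wilson \cite{HSW} proved that no such $3$-coloring exists.

Much less was known about the range. The $4$-coloring of \cite{HL} relies on a
conversion procedure from \cite{HSW}, whose input must already keep equal colors at a
distance exponential in $d$. Holroyd \cite{H} constructed a $4$-coloring that is
invariant under all isometries of $\Z^d$, and computed a bound on its range that is
at least doubly exponential in $d$. He asked whether it can be brought down to
something more reasonable.

We show that polynomial range suffices. Throughout, $\log$ is to base $2$, and $C$
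denotes an absolute constant that may change from one occurrence to the next.

\begin{thm}\label{main}
For every $d\ge2$ there is a $k$-dependent $4$-coloring of $\Z^d$ with
\[
  k\le d^5(\log 2d)^C
\]
whose law is invariant under all isometries of $\Z^d$. It can be taken to be a
finitary factor of an iid process.
\end{thm}

Here a \textbf{finitary factor} of an iid process is a translation-equivariant
function of it whose value at the origin is determined by the iid variables within an
almost surely finite distance, called the \textbf{coding radius}.

In the other direction, the range must grow at least linearly.

\begin{thm}\label{lower}
If there is a stationary $k$-dependent $q$-coloring of $\Z^d$, then
\[
  k\ge \frac{d}{4(q-1)^2}.
\]
\end{thm}

Thus, for each fixed $q\ge4$, the least range of a stationary $q$-coloring of $\Z^d$
is $d^{\Theta(1)}$, and the same is true under isometry invariance. We do not
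determine the exponent, which lies between $1$ and $5$.

Theorem~\ref{main} rests on a deterministic statement. Write $|x|$ for the
$\ell^\infty$ norm, $B(x,r)=\{y\in\Z^d:|x-y|\le r\}$, and $[N]=\{1,\dots,N\}$. A
\textbf{$K$-labeling} is a map $\lambda$ from $\Z^d$ to the positive integers with
$\lambda(x)\ne\lambda(y)$ whenever $0<|x-y|\le K$. A \textbf{rule of radius $r$} is a
map between sets of configurations on $\Z^d$ that commutes with translations, and
whose output at $x$ is determined by its input on $B(x,r)$. A rule is
\textbf{symmetric} if it commutes with all isometries.

\begin{thm}\label{rule}
For every $d\ge2$ there are a positive integer $K\le d^4(\log 2d)^C$ and a symmetric
rule of radius $K$ that maps every $K$-labeling with values in $[(2K+1)^{5d}]$ to a
proper $4$-coloring of $\Z^d$.
\end{thm}

\subsubsection*{Outline of proof}
Suppose that $\Z^d$ is covered by bounded sets whose edge boundaries are pairwise
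disjoint. The number of sets containing a vertex then changes parity across every
boundary edge. This parity, together with a checkerboard pattern on each of the
regions cut out by the boundaries, is a $4$-coloring. Arguments of this kind are due
to Gao and Jackson \cite{GJ} and to Holroyd, Schramm and Wilson \cite{HSW}; see also
\cite{BHK}. The difficulty is to find the cover locally. If one places boxes around
the points of a net, then each box may meet exponentially many others, and moving its
faces greedily out of their way takes exponentially much room.

We use a partition into clusters instead. A cluster may still have exponentially many
neighbors, but only $m=O(d\log d)$ clusters come near any one \emph{point}. Such a
partition is provided by network decomposition, a tool from distributed computing.
Its cost is polylogarithmic in the number of vertices \cite{RG,GG}, and hence
polynomial in $d$ on a box whose side is polynomial in $d$.

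The main step is to put the boundaries in general position without any negotiation
between clusters. Each cluster has its own periodic family of hyperplanes in each
direction, and nearby clusters have distinct prime periods. We have no control over
the relative offsets of these families. Nevertheless, among any $3m$ consecutive
hyperplanes of one cluster, some hyperplane is clear of the \emph{entire} families of
all the other clusters near a given point. Every vertex can therefore enclose itself
in a box with faces on such hyperplanes, and all vertices can do so at once. This is
a translation-invariant version of Linial's use of cover-free families \cite{L}.

\subsubsection*{The coloring algorithm}
Here is the rule of Theorem~\ref{rule}. The integers $m$ and $s$ and the primes
$p_1,\dots,p_m$ are specified in Section~\ref{sec:position}.

\medskip\noindent\textbf{Stage 1.}
Use the labels to partition $\Z^d$ into bounded clusters, each with a center and a
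class in $[m]$, so that distinct clusters of the same class are more than $6s$ apart.

\medskip\noindent\textbf{Stage 2.}
Give a cluster with center $c$ and class $j$ the hyperplanes $\{y:y_i=a\}$, for
$i\in[d]$ and $a\equiv c_i\pmod{p_j}$. Enclose each vertex $x$ in the smallest box
whose faces lie on hyperplanes of its own cluster that are at distance at least $2$
from the parallel hyperplanes of every other cluster meeting $B(x,3s)$. Replace each
cluster by the union of the boxes of its vertices.

\medskip\noindent\textbf{Stage 3.}
Give $x$ two bits. The first is the parity of the number of enlarged clusters that
contain $x$. The second is the parity of the graph distance from $x$ to the center of
the one with least class.

\subsubsection*{Coding radius and distributed computing}
Theorem~\ref{rule} can be applied to any source of labels. Labels built from the
colorings of Holroyd, Hutchcroft and Levy \cite{HHL} give control of the coding
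radius.

\begin{cor}\label{tails}
For every $d\ge2$ there is a stationary $k$-dependent $4$-coloring of $\Z^d$ with
$k\le d^5(\log 2d)^C$ that is a finitary factor of an iid process whose coding radius
has an exponential tail.
\end{cor}

In the LOCAL model of distributed computing \cite{L}, the vertices of a graph have
distinct identifiers, and exchange messages of arbitrary size with their neighbors in
synchronous rounds. Brandt et al.\ \cite{BHK} showed that, for fixed $d$, tori with
identifiers in $[N]$ can be $4$-colored in $O(\log^*N)$ rounds. We make the
dependence on $d$ polynomial. As in \cite{BHK}, the edges of the torus are marked
with their coordinate directions and orientations.

\begin{cor}\label{torus}
Let $d\ge2$, let $K$ be as in Theorem~\ref{rule}, and let $n>K$. Given distinct
identifiers in $[N]$, the torus $(\Z/n\Z)^d$ can be properly $4$-colored by a
deterministic LOCAL algorithm in $d^5(\log 2d)^C\log^*N$ rounds.
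\end{cor}

\subsubsection*{Edge coloring}
The edges of $\Z^d$ can be colored locally with $2d+1$ colors \cite{BHK}. Our method
gives a polynomial bound here too. We regard an edge coloring as a process on $\Z^d$
by recording the color of $\{x,x+e_i\}$ at $x$.

\begin{thm}\label{edge}
For every $d\ge2$ there is a stationary $k$-dependent proper edge coloring of $\Z^d$
with $2d+1$ colors and $k\le d^7(\log 2d)^C$.
\end{thm}

\subsubsection*{Outline of the paper}
Section~\ref{sec:labels} produces finitely dependent labelings with few labels.
Section~\ref{sec:clusters} turns a labeling into clusters, and
Section~\ref{sec:position} enlarges these so that their boundaries are disjoint.
Section~\ref{sec:main} deduces Theorems~\ref{main} and~\ref{rule} and the
corollaries. Theorems~\ref{lower} and~\ref{edge} are proved in
Sections~\ref{sec:lower} and~\ref{sec:edge}, and Section~\ref{sec:open} lists open
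problems.

\section{Labelings}\label{sec:labels}

Say that a process has \textbf{box range} at most $a$ if its restrictions to any two
sets at $\ell^\infty$ distance greater than $a$ are independent.

\begin{lemma}\label{range}
If $Y$ has box range at most $a$ and $\Phi$ is a rule of radius $r$, then $\Phi(Y)$
has box range at most $a+2r$. In particular it is $d(a+2r)$-dependent.
\end{lemma}

\begin{proof}
The restriction of $\Phi(Y)$ to a set is a function of $Y$ on the $r$-neighborhood of
that set. If two sets are more than $a+2r$ apart, their $r$-neighborhoods are more
than $a$ apart. The second claim follows from $\|x\|_1\le d|x|$.
\end{proof}

The next lemma is Linial's color reduction \cite{L}. We include its short proof.

\begin{lemma}\label{reduce}
Let $K\ge1$, $V=(2K+1)^d$ and $N\ge2$, and let $M>eV^2\ln N$ be an integer. There is
a symmetric rule of radius $K$ that maps $K$-labelings with values in $[N]$ to
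$K$-labelings with values in $[M]$.
\end{lemma}

\begin{proof}
Choose sets $S_1,\dots,S_N\subseteq[M]$ by putting each element in each set
independently with probability $1/V$. Fix $a_1\in[N]$ and
$a_2,\dots,a_V\in[N]\setminus\{a_1\}$, allowing repetitions. A given element lies in
$S_{a_1}\setminus(S_{a_2}\cup\dots\cup S_{a_V})$ with probability at least
$V^{-1}(1-1/V)^{V-1}\ge1/(eV)$. The probability that this set is empty for some
$a_1,\dots,a_V$ is therefore at most $N^Ve^{-M/(eV)}<1$. Fix sets for which it is
never empty, and define
\[
  \lambda'(x)=\min\Bigl(S_{\lambda(x)}\setminus
      \bigcup_{0<|y-x|\le K}S_{\lambda(y)}\Bigr).
\]
If $0<|x-y|\le K$, then $S_{\lambda(y)}$ contains $\lambda'(y)$ but not
$\lambda'(x)$.
\end{proof}

We use two known sources of finitely dependent colorings. Tim\'ar \cite{T} proved
that every graph of maximum degree at most $\Delta$ has a $4$-dependent proper
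coloring with $4^{\Delta(\Delta+1)/2}$ colors that is an automorphism-equivariant
finitary factor of an iid process. By \cite[Theorem~1]{HHL}, there is a stationary
$1$-dependent $5$-coloring of $\Z$ that is a finitary factor of an iid process whose
coding radius has an exponential tail.

\begin{prop}\label{source}
Let $K\ge1$ and $V=(2K+1)^d$. For each of the following properties, there is a random
$K$-labeling with values in $[V^5]$ and box range at most $6K$ that has that property.
\begin{enumerate}
\item It is isometry-invariant and is a finitary factor of an iid process.
\item It is a finitary factor of an iid process whose coding radius has an
exponential tail.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to find such a labeling with box range at most $4K$ and values in $[N]$,
where $\ln N\le V^2$. Indeed $V^5>eV^4$, so we may then apply Lemmas~\ref{reduce}
and~\ref{range}. Symmetric rules preserve both (i) and (ii).

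For (i), apply Tim\'ar's theorem to the graph on $\Z^d$ that joins $x$ and $y$ when
$0<|x-y|\le K$. Every isometry of $\Z^d$ is an automorphism of this graph. Its degree
is $V-1$, so $\ln N=V(V-1)\ln2\le V^2$.

For (ii), we use the product construction of \cite{HL}. Choose one vector $v$ from
each pair $\{v,-v\}\subseteq B(0,K)\setminus\{0\}$. For each chosen $v$, put an
independent copy of the $5$-coloring of \cite{HHL} on every coset of $\Z v$. Label a
vertex by the list of the $(V-1)/2$ colors that it receives. This is a $K$-labeling,
and $\ln N=\frac12(V-1)\ln5\le V^2$. If two sets are more than $K$ apart, then in no
coset is a point of one consecutive to a point of the other. Hence the box range is
at most $K$. The coding radius is at most $K$ times the maximum of $(V-1)/2$ random
variables with exponential tails.
\end{proof}

\section{Clusters}\label{sec:clusters}

The output of a deterministic $T$-round LOCAL algorithm at a vertex is a function of
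the ball of radius $T$ about that vertex, viewed as a rooted graph with identifiers.
We use the following network decomposition theorem.

\begin{thm}[Ghaffari and Grunau \cite{GG}]\label{decomp}
There is an absolute integer constant $A\ge1$ with the following property. For an
integer $b\ge2$, let
\begin{equation}\label{eq:mT}
  m=Ab,\qquad T=\lceil Ab^2(\log b)^A\rceil.
\end{equation}
There is a deterministic $T$-round LOCAL algorithm which, on every connected graph
with $2^b$ vertices and distinct identifiers in $[2^b]$, gives each vertex a class in
$[m]$, so that any two vertices joined by a path within one class are at distance at
most $m$.
\end{thm}

The first result of this kind with all parameters polynomial in $b$ is due to
Rozho\v n and Ghaffari \cite{RG}. It would serve equally well below, at the cost of
larger exponents.

We transfer the theorem to $\Z^d$ by the standard device of running an algorithm on
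identifiers that are only locally distinct; compare \cite{CKP}. For $R\ge1$, let
$G_R$ be the graph on $\Z^d$ that joins $x$ and $y$ when $0<|x-y|\le R$. Its graph
distance is $\lceil|x-y|/R\rceil$.

\begin{lemma}\label{cluster}
Let $m$ and $T$ be as in \eqref{eq:mT}, let $R\ge1$, and put $\rho=T+m+2$. To every
$2\rho R$-labeling with values in $[2^b]$ one can assign a partition of $\Z^d$ into
\textbf{clusters}, and to each cluster $D$ a class $j(D)\in[m]$ and a center
$c(D)\in D$, with the following properties.
\begin{enumerate}
\item Distinct clusters of the same class are at $\ell^\infty$ distance greater than
$R$.
\item The cluster $D(x)$ containing $x$ lies in $B(x,mR)$.
\item The cluster $D(x)$, its class and its center are determined by the labels in
$B(x,(T+m)R)$.
\item The assignment commutes with all isometries of $\Z^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x$. The labels in $B(x,\rho R)$ are distinct, so this box has at most $2^b$
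vertices. Take the subgraph of $G_R$ that it induces, and attach at one corner a path
whose vertices carry the unused labels in $[2^b]$. This gives a graph $H_x$ to which
Theorem~\ref{decomp} applies. Define the class of $x$ to be the output of the
algorithm at $x$ in $H_x$. It is a function of the labeled ball of radius $T$ about
$x$ in $G_R$. Let the clusters be the connected components of the subgraphs of $G_R$
induced by the classes. Then (i) holds.

If $y\in B(x,(m+1)R)$, then the labeled balls of radius $T$ about $y$ in $H_x$ and in
$G_R$ coincide, because $T+m+1<\rho$. Thus the class of $y$ equals its output in
$H_x$. Suppose that (ii) fails. Follow a path in $D(x)$ from $x$ until it first
leaves $B(x,mR)$. This path stays in $B(x,(m+1)R)$, so it lies within one class in
$H_x$. Its ends are at distance $m+1$ in $H_x$, contradicting Theorem~\ref{decomp}.

By (ii), the labels in a cluster are distinct. Let the center be the vertex with the
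least label. Also by (ii), the cluster $D(x)$ can be read from the classes in
$B(x,mR)$, which gives (iii). Finally, isometries of $\Z^d$ are automorphisms of
$G_R$, and this gives (iv).
\end{proof}

\section{General position}\label{sec:position}

Clusters will avoid one another by means of the following observation.

\begin{lemma}\label{primes}
Let $w,m\ge1$, let $p_1,\dots,p_m$ be distinct primes greater than $wm$, and let
$j\in[m]$. For each $l\in[m]\setminus\{j\}$, let $S_l\subseteq\Z$ be a union of at
most $w$ residue classes modulo $p_l$. Among any $wm$ consecutive terms of an
arithmetic progression with difference $p_j$, some term lies in none of the sets
$S_l$.
\end{lemma}

\begin{proof}
For $l\ne j$ the terms are distinct modulo $p_l$, so at most $w$ of them lie in
$S_l$. In total at most $w(m-1)$ terms are excluded.
\end{proof}

We now fix the parameters. Let $d\ge2$. We take $w=3$ for vertex coloring and
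$w=2d+1$ for edge coloring. For an integer $b\ge2d+1$, let $m$ and $T$ be as in
\eqref{eq:mT}, and let $\rho=T+m+2$. For $j\in[m]$ let $p_j$ be the $(wm+j)$th prime,
so that $p_j>wm$. Put
\[
  s=wmp_m,\qquad R=6s,\qquad K=2\rho R.
\]
The labels must be distinct at a scale $K$ that grows with $b$, and they must fit in
$b$ bits. These two requirements are compatible.

\begin{lemma}\label{param}
The integer $b$ can be chosen so that
\[
  (2K+1)^{5d}\le2^b\qquad\text{and}\qquad K\le w^2d^4(\log 2d)^C.
\]
\end{lemma}

\begin{proof}
By Chebyshev's estimate, the $n$th prime is at most $Cn\log 2n$. Since $w\le b$, it
follows that $s\le Cw^2b^2\log b$, and so
\begin{equation}\label{eq:K}
  K\le Cw^2b^4(\log b)^{A+1}.
\end{equation}
In particular $2K+1\le b^{C_1}$ for an absolute constant $C_1$. The first inequality
therefore holds once $b\ge5C_1d\log b$. This is true for $b=\lceil C_2d\log d\rceil$
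and all $d\ge2$, if the absolute constant $C_2$ is large enough. Substituting this
value in \eqref{eq:K} gives the second inequality.
\end{proof}

Fix this $b$, and fix a $K$-labeling with values in $[(2K+1)^{5d}]$.
Lemma~\ref{cluster} provides a partition into clusters. Let $\cN(x)$ be the set of
clusters other than $D(x)$ that meet $B(x,3s)$. Any two points of $B(x,3s)$ are within
distance $R$, so Lemma~\ref{cluster}(i) shows that
\begin{equation}\label{eq:distinct}
  \text{the clusters in $\cN(x)\cup\{D(x)\}$ have pairwise distinct classes.}
\end{equation}

For the rest of this section let $w=3$. For a cluster $D$ and $i\in[d]$, put
\[
  P_i(D)=c(D)_i+p_{j(D)}\Z .
\]
Call an integer $a$ \textbf{$(x,i)$-free} if $a\in P_i(D(x))$, and $a$ is at distance
at least $2$ from $P_i(D')$ for every $D'\in\cN(x)$. Each such $D'$ excludes three
residue classes modulo $p_{j(D')}$. By \eqref{eq:distinct} and Lemma~\ref{primes},
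there is an $(x,i)$-free integer among any $3m$ consecutive elements of $P_i(D(x))$.
Let $a_i^-(x)$ be the greatest $(x,i)$-free integer that is at most $x_i$, and let
$a_i^+(x)$ be the least that is at least $x_i$. Both are within $3mp_m=s$ of $x_i$.
Define
\[
  Q(x)=\Z^d\cap\prod_{i=1}^d\bigl[a_i^-(x),a_i^+(x)\bigr],
  \qquad U(D)=\bigcup_{x\in D}Q(x).
\]
Then
\begin{equation}\label{eq:Q}
  x\in Q(x)\subseteq B(x,s).
\end{equation}
For $S\subseteq\Z^d$, let $\partial S$ be the set of nearest-neighbor edges with
exactly one endpoint in $S$.

\begin{prop}\label{cover}
The sets $U(D)$ cover $\Z^d$, and $\partial U(D)\cap\partial U(D')=\emptyset$ for
distinct clusters $D$ and $D'$.
\end{prop}

\begin{proof}
The first claim follows from \eqref{eq:Q}. For the second, suppose that an edge $e$
in direction $i$ lies in both boundaries. Let $u$ be its endpoint in $U(D)$, and
choose $x\in D$ with $u\in Q(x)$. The other endpoint of $e$ is outside $U(D)$, and
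hence outside $Q(x)$. Therefore $u_i\in\{a_i^-(x),a_i^+(x)\}$, and so $u_i$ is
$(x,i)$-free.

In the same way, the endpoint $u'$ of $e$ in $U(D')$ lies in $Q(x')$ for some
$x'\in D'$, and $u'_i\in P_i(D')$. By \eqref{eq:Q} we have $|x-x'|\le2s+1\le3s$, so
$D'\in\cN(x)$. But $|u_i-u_i'|\le1$, which contradicts the freeness of $u_i$.
\end{proof}

Boxes from the same cluster may share boundary edges. This does no harm, since only
their union is used.

\section{Proof of main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{rule}]
Take $w=3$, and let $K$ and the sets $U(D)$ be as in Section~\ref{sec:position}. The
bound on $K$ follows from Lemma~\ref{param}. Let
\[
  \cF(x)=\{D: x\in U(D)\}.
\]
This set contains $D(x)$. By \eqref{eq:Q} each of its members meets $B(x,s)$, so by
\eqref{eq:distinct} they have distinct classes. Let $z(x)$ be the center of the member
with least class, and define
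\[
  X_x=\bigl(\#\cF(x)\bmod2,\ \ \|x-z(x)\|_1\bmod2\bigr)\in\{0,1\}^2.
\]

Let $x$ and $y$ be neighbors. A cluster $D$ belongs to exactly one of $\cF(x)$ and
$\cF(y)$ if and only if $\{x,y\}\in\partial U(D)$. By Proposition~\ref{cover} there is
at most one such cluster. If there is one, then $X_x$ and $X_y$ differ in the first
bit. If there is none, then $z(x)=z(y)$, and they differ in the second bit. Thus $X$
is a proper $4$-coloring.

To compute $X_x$ it is enough to know the boxes $Q(x')$ for $x'\in B(x,s)$, together
with the clusters of these vertices and their classes and centers. All of this is
determined by the clusters that meet $B(x,4s)$, with their classes and centers. By
Lemma~\ref{cluster}(iii), these depend only on the labels within distance
$4s+(T+m)R\le K$ of $x$.

Finally, an isometry of $\Z^d$ is a signed permutation of the coordinates followed by
a translation. By Lemma~\ref{cluster}(iv) it carries clusters, classes and centers to
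those of the transformed labeling. It therefore does the same for the hyperplanes
$\{y:y_i=a\}$ with $a\in P_i(D)$, for the boxes $Q(x)$, and for $X$. So the rule is
symmetric.
\end{proof}

\begin{proof}[Proofs of Theorem~\ref{main} and Corollary~\ref{tails}]
Apply the rule of Theorem~\ref{rule} to the labeling of Proposition~\ref{source}(i) or
(ii), respectively. By Lemma~\ref{range} the resulting $4$-coloring is
$8dK$-dependent. A symmetric rule preserves isometry invariance, and composing with a
rule preserves both finitariness and an exponential tail for the coding radius.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{torus}]
Lift the identifiers to a periodic function on $\Z^d$. It is a $K$-labeling because
$n>K$. Rules preserve periodicity, and a rule of radius $K$ can be evaluated on the
torus in $dK$ rounds.

Let $V=(2K+1)^d$. One application of Lemma~\ref{reduce} replaces $N$ labels by at most
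$V^5$ if $\ln N\le V^2$, and by at most $3(\ln N)^2$ otherwise. After $O(\log^*N)$
applications the labels therefore lie in $[V^5]$, and the implied constant is
absolute. Now apply Theorem~\ref{rule}.
\end{proof}

\section{The lower bound}\label{sec:lower}

The covariances of a color class define a probability density on $\{-1,1\}^d$. Finite
dependence makes this density a polynomial of low degree, while the coloring
constraint biases every coordinate. We show that the two effects conflict unless $k$
is of order at least $d$.

Write $\langle f\rangle$ for the average of a function $f$ on $\{-1,1\}^d$. We use a
standard consequence of hypercontractivity \cite[Theorem~9.22]{O}: if $f$ is a real
multilinear polynomial of degree at most $k$, then
\begin{equation}\label{eq:hyper}
  \langle f^2\rangle^{1/2}\le e^k\langle|f|\rangle.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $X$ be a stationary $k$-dependent $q$-coloring. Choose a color $a$ with
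$p=\P(X_0=a)\ge1/q$, and note that $p\le1/2$. Put $\xi_x=\mathbf 1[X_x=a]-p$. Then
$\E\xi_x^2=p(1-p)$. Moreover $\E\xi_x\xi_y=-p^2$ if $x$ and $y$ are neighbors, and
$\E\xi_x\xi_y=0$ if $\|x-y\|_1>k$. For $z\in\{-1,1\}^d$ define
\[
  f(z)=\frac{2^{-d}}{p(1-p)}\,
     \E\Bigl(\sum_{x\in\{0,1\}^d}\xi_x\prod_{i:\,x_i=1}z_i\Bigr)^2
  =\frac{2^{-d}}{p(1-p)}\sum_{x,y\in\{0,1\}^d}\E\xi_x\xi_y\prod_{i:\,x_i\ne y_i}z_i .
\]
The first expression shows that $f\ge0$. The second shows that $f$ has degree at most
$k$, that $\langle f\rangle=1$, and that
\[
  \langle z_if\rangle=-r\quad\text{for all }i\in[d],
  \qquad\text{where }r=\frac p{1-p}\ge\frac1{q-1}.
\]

We bound $\langle f\ln f\rangle$ from both sides, using Jensen's inequality for the
probability measure with density $f$. By \eqref{eq:hyper},
\[
  \langle f\ln f\rangle\le\ln\langle f^2\rangle\le2k.
\]
On the other hand, let $g(z)=-r(z_1+\dots+z_d)$. Omitting the points where $f=0$,
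\[
  r^2d-\langle f\ln f\rangle
  =\bigl\langle f\ln(e^g/f)\bigr\rangle
  \le\ln\langle e^g\rangle=d\ln\cosh r\le\frac{r^2d}2 .
\]
Hence $2k\ge r^2d/2$, as required.
\end{proof}

\section{Edge coloring}\label{sec:edge}

As in \cite{BHK}, we spend one color on a matching that cuts every axis-parallel line
into bounded segments. Lemma~\ref{primes} supplies the matching.

\begin{proof}[Proof of Theorem~\ref{edge}]
Take $w=2d+1$ in Section~\ref{sec:position}, so that $K\le d^6(\log 2d)^C$. For a
cluster $D$, define the level of a vertex $y$ by
\[
  \ell_D(y)=\sum_{i=1}^d\bigl(y_i-c(D)_i\bigr)\bmod p_{j(D)}.
\]
Note that $p_{j(D)}>2d+1$. Say that $D$ \textbf{reserves} $y$ if
$\ell_D(y)\in\{1,\dots,2d\}$.

For $x\in\Z^d$ and $i\in[d]$, let $t\ge0$ be least such that $y=x+te_i$ satisfies
$\ell_{D(x)}(y)=2i-1$, and no cluster in $\cN(x)$ reserves $y$ or $y+e_i$. The first
condition confines $t$ to a progression with difference $p_{j(D(x))}$. The second
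excludes $2d+1$ residue classes modulo $p_{j(D')}$ for each $D'\in\cN(x)$. By
\eqref{eq:distinct} and Lemma~\ref{primes}, such a $t$ exists and $t<s$. Mark the edge
$\{y,y+e_i\}$. Its endpoints lie in $B(x,s)$ and are reserved by $D(x)$. When this has
been done for all $x$ and $i$, every axis-parallel path of $s$ edges contains a marked
edge.

We claim that the marked edges form a matching. Suppose that the edges marked by
$(x,i)$ and $(x',i')$ share a vertex $u$. Then $|x-x'|\le2s$, and $D(x')$ reserves
$u$. No cluster in $\cN(x)$ reserves $u$, so $D(x')=D(x)$. The level of $u$ for this
cluster determines the edge: it is $\{u,u+e_i\}$ if the level is $2i-1$, and
$\{u-e_i,u\}$ if the level is $2i$. Thus the two edges coincide.

Give the marked edges color $2d+1$. On each line in direction $i$, color the other
edges alternately $2i-1$ and $2i$, starting afresh after each marked edge. This is a
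proper edge coloring. The color of $\{x,x+e_i\}$ is determined by the marks made by
vertices of $B(x,2s)$, and hence by the clusters that meet $B(x,5s)$, with their
classes and centers. By Lemma~\ref{cluster}(iii), the coloring is given by a rule of
radius $5s+(T+m)R\le K$. Apply this rule to either labeling of
Proposition~\ref{source}. By Lemma~\ref{range} the result is stationary and
$8dK$-dependent.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item What is the exponent of the least range of a stationary $4$-coloring of $\Z^d$?
The proof of Theorem~\ref{lower} uses only one color class. Does the need to color
every vertex force superlinear growth?
\item Is the exponent the same for every fixed number $q\ge4$ of colors?
\item Are there stationary $4$-colorings of $\Z^d$ whose box range is bounded
independently of $d$? Theorem~\ref{lower} does not exclude this, and our construction
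has box range at most $d^{4+o(1)}$.
\end{enumerate}

\end{document}
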